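\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title[Halving the quandary]
 {Halving the quandary: A short proof that quandles are Borel complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 20N02, 57K12}

\begin{document}

\begin{abstract}
Brooke-Taylor and Miller proved that isomorphism of countable quandles is
Borel complete by attaching to each irreflexive directed graph a kei that
determines it.  We reprove their theorem, for the same keis and all such
graphs, in one paragraph: the relation $x*y=y$ on the kei is the graph with
every vertex doubled, and the doubling is undone by counting indistinguishable
vertices.  We also prove their companion result on algebras satisfying Laver's
identities $\Sigma$ without using the Borel completeness of groups.
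\end{abstract}

\maketitle

\section{Introduction}

Conjugation in a group and reflection in a point of a symmetric space both obey
the left distributive law $a*(b*c)=(a*b)*(a*c)$.  Both are examples of
quandles, the structures with which Joyce \cite{Joy} gave a complete invariant
of tame knots (taken without orientation and up to mirror image).
Brooke-Taylor and Miller \cite{BM} showed that countable quandles are as hard
to classify as any countable structures: in the language of Friedman and
Stanley \cite{FS}, they are \emph{Borel complete}.  The same holds for keis,
racks, left distributive algebras, and algebras satisfying Laver's identities
$\Sigma$.  This note gives a simpler proof of these results.
Section~\ref{prelims} collects the definitions, Section~\ref{main} contains
the proofs, and Section~\ref{remarks} comments on what they use.

The main theorem of \cite{BM} says that an irreflexive directed graph $G$ is
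determined up to isomorphism by a certain kei $Q_G$, which has a pair of
elements for each vertex.  The obstacle is that a kei isomorphism may break up
the pair belonging to a vertex that receives edges from all the others.  The
proof in \cite{BM} treats such vertices separately.  It strings their pairs into
chains indexed by $\Z$, analyses how a chain can repeat, defines a map along
each chain, and combines the result with a second map on the remaining
vertices.\footnote{Theorem numbers and descriptions of proofs in \cite{BM}
refer throughout to the 2016 arXiv version.}

Shorter arguments are known when the obstacle is excluded by hypothesis.
Brooke-Taylor, Calderoni and Miller \cite[Section~4]{BCM} give one, valid even
for embeddings, for symmetric graphs in which no vertex is adjacent to all the
others.  That case is enough for the Borel completeness of keis, but it leaves
out the hard part of the theorem on $Q_G$.  The same keis, with edges and
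non-edges interchanged, are studied by Furuki and Tamaru \cite{FT} and by Saito
and Sugawara \cite{SS}.  The isomorphism criterion in
\cite[Proposition~3.9]{SS} assumes indecomposability, which again rules out the
troublesome vertices.

Our argument needs no such hypothesis and treats all vertices in the same way,
because it makes no attempt to recover the pairs.  It uses larger blocks that
every isomorphism must respect, and remembers only their sizes.  This device is
borrowed from the theory of strong products of graphs, where complete factors
are handled by counting vertices with equal closed neighbourhoods; see
\cite[Chapter~7]{HIK}, and \cite{HM} for directed graphs.  Our contribution is
the observation that it applies to $Q_G$ and replaces the whole analysis
described above.  No result of that theory will be assumed.

For algebras satisfying $\Sigma$, the proof in \cite{BM} rests on Mekler's
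coding of graphs in groups \cite{Mek}.  We use instead a commutative semigroup
obtained by adding two points to the graph.  Coding graphs in semigroups is an
old idea (see, for example, \cite{GGK}), and we claim no novelty for it.

\section{Preliminaries}\label{prelims}

Consider the following conditions on a binary operation $*$ on a set $A$, each
required for all $a$, $b$ and $c$ in $A$:
\begin{itemize}
\item[(i)] $a*(b*c)=(a*b)*(a*c)$;
\item[(ii)] the map $x\mapsto a*x$ is a bijection of $A$;
\item[(iii)] $a*a=a$;
\item[(iv)] $a*(a*b)=b$.
\end{itemize}

\begin{defn}
We call $(A,*)$ a \emph{left distributive algebra} if (i) holds, a \emph{rack}
if (i) and (ii) hold, a \emph{quandle} if (i)--(iii) hold, and a \emph{kei} if
all four hold.
\end{defn}

\begin{defn}
An algebra $(A,\circ,*)$ with two binary operations \emph{satisfies $\Sigma$}
if it obeys the identities
\begin{align*}
a\circ(b\circ c)&=(a\circ b)\circ c, \tag{$\Sigma1$}\\
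(a\circ b)*c&=a*(b*c), \tag{$\Sigma2$}\\
a*(b\circ c)&=(a*b)\circ(a*c), \tag{$\Sigma3$}\\
(a*b)\circ a&=a\circ b. \tag{$\Sigma4$}
\end{align*}
\end{defn}

A structure on $\N$ in a finite signature is described by countably many bits,
which record the tuples in its relations and in the graphs of its operations.
A class of such structures therefore inherits a topology from the Cantor space.

\begin{defn}
A \emph{Borel reduction} from one such class to another is a Borel map $F$ such
that $M\cong N$ if and only if $F(M)\cong F(N)$.  A first-order class of
structures on $\N$ is \emph{Borel complete} if every first-order class of
structures on $\N$ has a Borel reduction to it.
\end{defn}

Like \cite{BM}, we start from the standard fact that \emph{the class of
irreflexive symmetric graphs on $\N$ is Borel complete}
(\cite{FS}; see \cite[Theorem~13.1.2]{Gao}).  Since reductions compose, any
class to which these graphs reduce is Borel complete as well.  This is the only
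result we quote.

\section{The class of keis is Borel complete}\label{main}

In an irreflexive directed graph $G=(V,E)$, write $u\to v$ if $u\mathrel{E}v$
or $u=v$.  Let $\Z_2$ denote the integers modulo $2$.  The following is the
construction of \cite{BM}, a case of Kamada's dynamical quandles \cite{Kam},
written additively as in \cite{FT}.

\begin{defn}
Put $d(u,v)=0$ if $u\to v$, and $d(u,v)=1$ otherwise.  The algebra $Q_G$ is the
set $V\times\Z_2$ with the operation
\[
(u,i)*(v,j)=(v,\,j+d(u,v)).
\]
\end{defn}

This is a kei.  For $a=(u,i)$, $b=(v,j)$ and $c=(w,k)$, both sides of (i) equal
$(w,\,k+d(u,w)+d(v,w))$.  Condition (iii) holds because $d(u,u)=0$, condition
(iv) holds because we add modulo $2$, and (iv) implies (ii).

For $x$ and $y$ in $Q_G$, write $x\to y$ if $x*y=y$.  Directly from the
definition,
\begin{equation}\label{double}
(u,i)\to(v,j)\quad\Longleftrightarrow\quad u\to v .
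\end{equation}

\begin{defn}
Two elements $x$ and $y$ of a set with a binary relation $\to$ are
\emph{alike} if
\[
\{z\mid x\to z\}=\{z\mid y\to z\}
\quad\text{and}\quad
\{z\mid z\to x\}=\{z\mid z\to y\}.
\]
The classes of this equivalence relation are called \emph{blocks}.
\end{defn}

Thus the truth of $x\to y$ is unchanged when $x$ or $y$ is replaced by an
element of the same block, and an isomorphism of relations carries blocks onto
blocks.  We can now prove the main result, in which the graphs may have any
cardinality.

\begin{thm}[{\cite[Theorem~3]{BM}}]\label{cong}
Two irreflexive directed graphs $G=(V,E)$ and $G'=(V',E')$ are isomorphic
exactly when the keis $Q_G$ and $Q_{G'}$ are isomorphic.
\end{thm}

\begin{proof}
A graph isomorphism $h$ preserves $d$, so $(v,i)\mapsto(h(v),i)$ is a kei
isomorphism.

Conversely, let $\rho$ be an isomorphism from $Q_G$ to $Q_{G'}$; it is then also
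an isomorphism of the relations $\to$.  By \eqref{double}, the blocks of $Q_G$
are the sets $C\times\Z_2$ with $C$ a block of $(V,\to)$, and similarly for
$G'$.  Hence there is a bijection $C\mapsto C'$ from the blocks of $V$ to those
of $V'$ such that
\[
\rho(C\times\Z_2)=C'\times\Z_2 .
\]
So $2|C|=2|C'|$, and therefore $|C|=|C'|$ (recall that $2\kappa=\kappa$ for
infinite $\kappa$).  Let $f$ be any bijection from $V$ to $V'$ that maps each
$C$ onto $C'$.  Then $\rho(v,0)$ and $(f(v),0)$ lie in the same block for every
$v$, so for all $u$ and $v$ in $V$,
\begin{align*}
u\to v
&\iff (u,0)\to(v,0) &&\text{by \eqref{double}}\\
&\iff \rho(u,0)\to\rho(v,0) &&\text{as $\rho$ is an isomorphism}\\
&\iff (f(u),0)\to(f(v),0) &&\text{as the blocks are unchanged}\\
&\iff f(u)\to f(v) &&\text{by \eqref{double}.}
\end{align*}
On distinct vertices $\to$ is the edge relation, and neither graph has loops,
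so $f$ is a graph isomorphism.
\end{proof}

\begin{thm}[{\cite[Theorem~4]{BM}}]\label{complete}
Each of the following classes is Borel complete: keis, quandles, racks, left
distributive algebras, and algebras satisfying $\Sigma$.  In each case there is
a continuous reduction from the irreflexive symmetric graphs on $\N$.
\end{thm}

\begin{proof}
For an irreflexive directed graph $G$ on $\N$, transfer $Q_G$ to $\N$ along a
fixed bijection between $\N\times\Z_2$ and $\N$.  Each entry of its
multiplication table depends on at most one bit of $G$, so $G\mapsto Q_G$ is
continuous.  By Theorem~\ref{cong} this map is a reduction, and its values lie
in each of the first four classes.

For the last class, let $G$ be an irreflexive symmetric graph on $\N$.  Take two
new points $p$ and $q$, and define an algebra $S_G$ on $\N\cup\{p,q\}$ by
\[
a*b=b,\qquad
a\circ b=
\begin{cases}
p&\text{if $a,b\in\N$ and $a\to b$,}\\
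q&\text{otherwise.}
\end{cases}
\]
No value of $\circ$ lies in $\N$, so both sides of ($\Sigma1$) are $q$.  Both
sides of ($\Sigma2$) are $c$, and both sides of ($\Sigma3$) are $b\circ c$.
Identity ($\Sigma4$) reads $b\circ a=a\circ b$, which holds because $G$ is
symmetric.

An isomorphism from $G$ to $G'$ extends to one from $S_G$ to $S_{G'}$ by fixing
$p$ and $q$.  Conversely, $p=0\circ0$ and $q=q\circ q$, so the vertices are
exactly the elements that are not values of $\circ$; and for vertices $u$ and
$v$ we have $u\to v$ if and only if $u\circ v=u\circ u$.  An isomorphism from
$S_G$ to $S_{G'}$ therefore restricts to one from $G$ to $G'$.  Transfer $S_G$
to $\N$ along a fixed bijection.  Each table entry again depends on at most one
bit of $G$, so $G\mapsto S_G$ is a continuous reduction.
\end{proof}

\section{Concluding remarks}\label{remarks}

Beyond the definitions and the choice of a bijection on each block, the proof
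of Theorem~\ref{cong} uses one fact: $2\kappa=2\lambda$ implies
$\kappa=\lambda$.  That fact is itself a case of the theorem.  If $G$ is the
complete graph on $\kappa$ vertices, then $Q_G$ is just a set of size $2\kappa$
with the operation $x*y=y$.  For graphs on $\N$ the proof needs no form of the
Axiom of Choice, since $f$ may be taken to be increasing on each block.

The argument also gives slightly more than was stated.  It uses only that $\rho$
is an isomorphism of the relations $\to$, so the set of pairs $(x,y)$ with
$x*y=y$ already determines $G$ up to isomorphism.  It also goes through
unchanged for the quandles obtained by replacing $\Z_2$ with $\Z_n$, for any
finite $n\geq2$.  Finiteness matters here: with $\Z$ in place of $\Z_2$, the
complete graphs on one and on two vertices give isomorphic quandles.

\end{document}
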